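# The Sharp Moment Condition for Convergence of Dirichlet Forms in MCMC Optimal Scaling with Gibbs Targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random walk Metropolis (RWM) algorithm for a translation-invariant ergodic target on $\mathbb R^{\mathbb Z^d}$. Ning obtained Mosco convergence of the associated Dirichlet forms for finite-range Gibbs measures whose potentials have bounded second derivatives. We prove it without second derivatives. It suffices that the score, the logarithmic derivative of the target at one site, has a finite moment of order $\max(2,d)$. The rescaled chains then also converge weakly to the Langevin diffusion. The exponent is optimal in every dimension. If the Fisher information is infinite, the acceptance rate tends to zero. For $2\le p<d$, we construct a finite-range Gibbs measure with score in $L^p$ for which Mosco convergence fails. In contrast, the limiting acceptance rate, and with it the $0.234$ rule for the squared jump distance, needs only finite Fisher information, whatever the dimension and the range of the interaction.

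## 1. Introduction

Section 1.1 describes the problem and earlier work, Section 1.2 lists our results, and Section 1.3 gives the plan.

### 1.1. Background and motivation

Optimal scaling asks how the step size of a Markov chain Monte Carlo (MCMC) algorithm should depend on the number $n$ of variables. For smooth product targets, Roberts, Gelman and Gilks [14] showed that the RWM algorithm with steps of size $\tau/\sqrt n$ has a Langevin diffusion limit. The limit is fastest when the acceptance rate is about $0.234$.

Their regularity conditions were later weakened. Durmus, Le Corff, Moulines and Roberts [6] assumed a quantitative form of $L^p$ mean differentiability with $p>4$, and six moments of the score. Zanella, Bédard and Kendall [17] introduced Dirichlet forms to the problem. They proved Mosco convergence under finite Fisher information together with a Hölder and growth condition on the score, and weak convergence under a Lipschitz condition. The recent framework of Dobson, Sanz-Serna and Zygalakis [5] treats many proposals at once, again for product targets, under a third-moment condition on the energy error.

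For dependent targets, Breyer and Roberts [3] and Yang, Roberts and Rosenthal [16] imposed conditions on three derivatives. Ning [13] used Mosco convergence on changing Hilbert spaces to treat finite-range Gibbs measures with bounded second derivatives. That hypothesis still excludes the $\varphi^4$ model and total variation priors.

The limiting form involves only the target and its Fisher information. It is therefore natural to ask whether finite Fisher information alone implies convergence. We show that for finite-range Gibbs measures on $\mathbb Z^d$ the answer is yes exactly when $d\le2$, and we find the moment that is needed when $d\ge3$.

### 1.2. Summary of our contributions

1. **The acceptance rate.** For a translation-invariant ergodic field with Fisher information $s^2\in(0,\infty]$, the acceptance rate tends to $2\Phi(-\tau s/2)$ (Theorem 3.2). No Markov property, smoothness or positivity of densities is assumed. The proposal needs only a second moment.

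2. **Mosco convergence under a moment condition.** If the score has finite range and lies in $L^{\max(2,d)}$, the Dirichlet forms Mosco converge (Theorem 3.6) and the chains converge weakly (Corollary 3.7). For product targets, finite Fisher information is necessary and sufficient for a nondegenerate limit.

3. **Sharpness.** For $2\le p<d$, a score in $L^p$ is not enough (Theorem 3.8).

4. **Density of cylinder functions.** The proof of Condition (M2) in [13] takes for granted that smooth cylinder functions are dense in the weak Sobolev space. This property is known as Markov uniqueness. In finite dimensions it follows from finite Fisher information [4, 15]. See Eberle [7] for infinite-dimensional criteria, applications to lattice systems, and counterexamples. We prove the property under our moment condition and show that it can fail under every lower moment of order at least two.

### 1.3. Organization of the paper

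Section 2 sets up the targets and the sampler. Section 3 states the results and compares the assumptions with earlier ones. Section 4 contains the proofs, and Section 5 concludes.

## 2. Optimal scaling for the RWM algorithm

We introduce the targets in Section 2.1 and the sampler in Section 2.2. Section 2.3 recalls the result of [13], and Section 2.4 recalls the tuning rule.

### 2.1. Gibbs measures

Let $V=\mathbb Z^d$. Only its translation structure is used, so the distorted lattices of [13] are included. Write $(\oplus_kx)_j=x_{j+k}$ and $\mathcal F_\Lambda=\sigma(x_k:k\in\Lambda)$. Let $D_k$ be the partial derivative in $x_k$. Let $\mathcal C$ be the space of smooth functions of finitely many coordinates that are bounded together with all their derivatives.

Throughout, $\pi$ is a translation-invariant ergodic probability measure on $\mathbb R^V$. It is a *finite-range Gibbs measure* if there are a cube $\mathcal V=[-r,r]^d$ and a measurable $h:\mathbb R^{\mathcal V}\to[-\infty,\infty)$ such that, for every finite $W$, the conditional density of $x_W$ given $x_{W^c}$ is proportional to
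$$\exp\Big(\sum_{k:\,(k+\mathcal V)\cap W\neq\emptyset}h(\oplus_kx)\Big).$$

A probability measure $\mu$ has *score* $\beta_k\in L^1(\mu)$ at $k$ if $\mu(D_kg)=-\mu(\beta_kg)$ for all $g\in\mathcal C$. The *Fisher information* of $\pi$ is $s^2$, where
$$s=\sup\{|\pi(D_0g)|:\ g\in\mathcal C,\ \pi(g^2)\le1\}\in(0,\infty].$$
By the Riesz theorem, $s<\infty$ exactly when $\pi$ has a score $\beta_0\in L^2(\pi)$. In that case $s^2=\pi(\beta_0^2)$ and $\beta_k=\beta_0\circ\oplus_k$. For a smooth Hamiltonian $H$, one has $\beta_k=-D_kH$.

We use the following standard fact [2]. If $\mu$ has square-integrable scores on a finite set $\Lambda$, then its conditional laws given $x_{\Lambda^c}$ have densities $\psi$ with $\sqrt\psi\in H^1(\mathbb R^\Lambda)$ and $D_k\psi=\beta_k\psi$.

### 2.2. RWM sampler

Let $V_n\uparrow V$ with $|V_n|=n$ and $|(V_n+j)\triangle V_n|=o(n)$ for every $j$. The index $n$ may run along a subsequence. The $n$-th target is a probability measure $\pi_n$ on $\mathbb R^V$ under which $x_{V_n}$ has a conditional density $\psi_n(x)$ given $x_{V_n^c}$. The coordinates outside $V_n$ are never updated. There are three basic choices.

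- *Random boundary condition:* $\pi_n=\pi$.
- *Marginal target:* $x_{V_n}$ has its law under $\pi$, and $x_{V_n^c}=0$.
- *Fixed boundary condition:* $x_{V_n^c}=z_{V_n^c}$, and $\psi_n$ is the finite-volume Gibbs density.

Let $(R_k)$ be i.i.d., symmetric and of unit variance. Fix $\tau>0$ and put $\Delta_k=\tau n^{-1/2}R_k1_{\{k\in V_n\}}$. The chain $X^n$ starts from $X\sim\pi_n$, independent of $R$. It moves to $X+\Delta$ with probability
$$a_n=1\wedge e^{\Theta_n},\qquad \Theta_n=\log\frac{\psi_n(X+\Delta)}{\psi_n(X)},$$
and otherwise stays at $X$. Detailed balance says that
$$\mathbb E[a_n\,G(X,R)]=\mathbb E[a_n\,G(X+\Delta,-R)].\tag{2.1}$$

### 2.3. Existing results in [13]

Let $\Phi$ be the standard normal distribution function, and put $c(\tau)=2\Phi(-\tau s/2)$. The forms in the next statement are defined in Section 3.2.

**Theorem 2.1 (Ning [13]).** *Suppose that $h$ has bounded second derivatives, that the finite-volume Gibbs distributions form a tight family, and that $\pi$ is the only Gibbs measure. Suppose also that $\mathbb ER_0^4<\infty$ and that $(V_n)$ satisfies the geometric Hypothesis (H2) of [3]. Then, for a fixed boundary condition, $\mathcal E^n$ Mosco converges to $\mathcal E$.*

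Hypothesis (H2) implies our condition on $(V_n)$.

### 2.4. Optimal scaling

The speed $\tau^2c(\tau)$ of the limit is largest at $\tau\approx2.38/s$, where $c(\tau)\approx0.234$. By Theorem 3.2 below, $\tau^2c(\tau)$ is also the limit of $n\,\mathbb E(X^n_k(1)-X^n_k(0))^2$. The same tuning therefore maximizes the limiting squared jump distance, even when Mosco convergence fails.

## 3. Our main results

Section 3.1 recalls the notions of convergence. Section 3.2 introduces the forms and the assumptions, which Section 3.3 illustrates. The main theorems are in Section 3.4.

### 3.1. Preliminaries

Let $\mathcal H_n=L^2(\pi_n)$ and $\mathcal H=L^2(\pi)$, with norms $\|\cdot\|_n$ and $\|\cdot\|$. When $\pi_n\to\pi$ weakly, these spaces converge in the sense of Kuwae and Shioya [10], with $\mathcal C$ as common dense subspace.

A sequence $f_n\in\mathcal H_n$ converges *strongly* to $f\in\mathcal H$ if there are $g_j\in\mathcal C$ with $\|g_j-f\|\to0$ and $\lim_j\limsup_n\|f_n-g_j\|_n=0$. It converges *weakly* if $\sup_n\|f_n\|_n<\infty$ and $\pi_n(f_ng)\to\pi(fg)$ for all $g\in\mathcal C$. Bounded sequences have weakly convergent subsequences.

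**Definition 3.1 ([10]).** The forms $\mathcal E^n$ *Mosco converge* to $\mathcal E$ if the following hold.

- **(M1)** If $f_n\to f$ weakly, then $\mathcal E(f)\le\liminf_n\mathcal E^n(f_n)$.
- **(M2)** For every $f\in\mathcal H$ there are $f_n\to f$ strongly with $\mathcal E^n(f_n)\to\mathcal E(f)$.

By [10, Theorem 2.4], the associated semigroups then satisfy $T^n_tf_n\to T_tf$ strongly whenever $f_n\to f$ strongly.

### 3.2. Dirichlet forms

The form of the chain run at rate $n$ is
$$\mathcal E^n(f)=\frac n2\,\mathbb E\big[a_n\,(f(X+\Delta)-f(X))^2\big].$$

Suppose $s<\infty$. The weak Sobolev space $\mathcal S$ consists of those $f\in\mathcal H$ for which there are $D_kf\in\mathcal H$ with $\sum_k\|D_kf\|^2<\infty$ and
$$\pi(g\,D_kf)=-\pi\big(f\,(D_kg+\beta_kg)\big),\qquad g\in\mathcal C,\ k\in V.$$
Put
$$\mathcal E(f)=\frac{\tau^2c(\tau)}2\sum_{k\in V}\|D_kf\|^2\quad(f\in\mathcal S),\qquad\mathcal E(f)=\infty\quad(f\notin\mathcal S).$$
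Let $\mathcal S_0$ be the closure of $\mathcal C$ in $\mathcal S$ for the norm $(\|f\|^2+\mathcal E(f))^{1/2}$. Both $(\mathcal E,\mathcal S_0)$ and $(\mathcal E,\mathcal S)$ are Dirichlet forms [1, 7]. The second is the limit in [13].

Our first two assumptions say that the targets approximate $\pi$, as seen both from a fixed site and from a uniformly chosen site.

- **Assumption (T1).** For every bounded continuous function $g$ of finitely many coordinates,
$$\pi_n(g)\to\pi(g),\qquad\frac1n\sum_{k\in V_n}\pi_n(g\circ\oplus_k)\to\pi(g).$$
- **Assumption (T2).** We have $s<\infty$, the measure $\pi_n$ has scores $\beta^n_k$ for $k\in V_n$, and for every $j\in V$,
$$\limsup_n\|\beta^n_j\|_n^2\le s^2,\qquad\limsup_n\frac1n\sum_{k\in V_n}\|\beta^n_k\|_n^2\le s^2.$$

**Theorem 3.2.** *Assume (T1).*

*(a) If (T2) holds, then for every finite $F\subset V$ the conditional law of $\Theta_n$ given $(X,R_F)$ converges weakly, in probability, to $\mathcal N(-\tau^2s^2/2,\tau^2s^2)$. In particular, $\mathbb E[a_n\mid X,R_F]\to c(\tau)$ in $L^1$.*

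*(b) If $s=\infty$, then $\mathbb Ea_n\to0$ for every $\tau>0$.*

Mosco convergence needs one more assumption, which concerns $\pi$ alone.

- **Assumption (F).** We have $\beta_0=\beta^{\rm self}(x_0)+\beta^{\rm int}(x_{\mathcal V})$ for a finite cube $\mathcal V$, where $\beta^{\rm self}\in L^2(\pi)$ and $\beta^{\rm int}\in L^{\max(2,d)}(\pi)$.

### 3.3. Comparison and examples

Assumption (F) holds for every finite-range Gibbs measure with $\beta_0\in L^{\max(2,d)}(\pi)$.

For random boundary conditions and for marginal targets, (T1) always holds, and (T2) is equivalent to $s<\infty$. Indeed, $\beta^n_k$ is then $\beta_k$ or $\pi(\beta_k\mid\mathcal F_{V_n})$, respectively.

For a fixed boundary condition, (T2) follows from (T1) if $\beta_0$ is continuous and the variables $(\beta_k^n)^2$ are uniformly integrable.

**Example 3.3 (the setting of Theorem 2.1).** By tightness, the measures $\pi_n$ and their spatial averages have limit points. These are Gibbs measures because $h$ is continuous, so they equal $\pi$. This gives (T1).

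Each single-site conditional density, under $\pi$ or $\pi_n$, is $e^{-U}$ with $|U''|\le K$ for a fixed $K$. Integrating
$$e^{-U(x-t)}\ge e^{-U(x)+tU'(x)-Kt^2/2}$$
gives $\int e^{tU'}e^{-U}\le e^{Kt^2/2}$. All moments of the scores are thus uniformly bounded, and (T2) and (F) follow. Hence Theorem 3.6 contains Theorem 2.1.

**Example 3.4 (product targets).** Here $\beta^{\rm int}=0$, so all our assumptions reduce to finite Fisher information. This covers Gamma and Beta laws with shape parameters greater than $2$, where [6] requires them to exceed $6$. It also covers the density proportional to $e^{-|x|^3}$ simulated in [13], whose potential has an unbounded second derivative.

**Example 3.5 (rough or steep interactions).** Let $H=\sum_kU(x_k)+\sum_{k\sim l}W(x_k-x_l)$, where $U$ and $W$ are locally Lipschitz with derivatives of polynomial growth. Every ergodic Gibbs measure with all moments finite satisfies (F), whether or not it is unique. This includes $\varphi^4$ models and total variation interactions $W(x)=|x|$.

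### 3.4. Mosco convergence of Dirichlet forms

**Theorem 3.6.** *Assume (T1) and (T2).*

*(a) Condition (M1) holds, and Condition (M2) holds for every $f\in\mathcal S_0$.*

*(b) If (F) also holds, then $\mathcal S_0=\mathcal S$ and $\mathcal E^n$ Mosco converges to $\mathcal E$.*

**Corollary 3.7.** *Under (T1), (T2) and (F), the process $X^n(\lfloor nt\rfloor)$ converges weakly in $D([0,\infty),\mathbb R^V)$ to the stationary Markov process associated with $\mathcal E$. This process is a weak solution of*
$$dX_k=\tau\sqrt{c(\tau)}\,dB_k+\tfrac12\tau^2c(\tau)\,\beta_k(X)\,dt,\qquad k\in V.$$

The exponent $2$ cannot be lowered. The product of the densities $xe^{-x}1_{\{x>0\}}$ has its score in every $L^p$ with $p<2$, and its acceptance rate tends to zero by Theorem 3.2(b). The exponent $d$ cannot be lowered either.

**Theorem 3.8.** *Let $2\le p<d$. There are a translation-invariant ergodic finite-range Gibbs measure $\pi$ with $\beta_0\in L^p(\pi)$, and a function $f\in\mathcal S\setminus\mathcal S_0$ with $\mathcal E(f)=0$, such that the following hold for centred cubes $V_n$, Gaussian proposals and every $\tau>0$.*

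*(a) For random boundary conditions, $\mathcal E^n(f_n)\to0$ for some $f_n$ converging strongly to $f$.*

*(b) For marginal targets, $\liminf_n\mathcal E^n(f_n)>0$ for all $f_n$ converging strongly to $f$.*

*Thus the forms in (a) do not Mosco converge to $(\mathcal E,\mathcal S_0)$, and those in (b) do not Mosco converge to $(\mathcal E,\mathcal S)$. A sequence that alternates between the two satisfies (T1) and (T2) and has no Mosco limit.*

## 4. Technical proofs

Section 4.1 proves Theorem 3.2. Sections 4.2 and 4.3 prove Theorem 3.6, Section 4.4 proves Corollary 3.7, and Section 4.5 proves Theorem 3.8. In Sections 4.1 and 4.2, $dx$ denotes the product of Lebesgue measure on $\mathbb R^{V_n}$ and the law of $x_{V_n^c}$ under $\pi_n$. It is invariant under translation by $\Delta$.

### 4.1. Proof of Theorem 3.2

#### 4.1.1. Sketch of the proof

Part (a) is a form of Le Cam's local asymptotic normality, which [6] used for product targets. We approximate the score by a smooth local function and use the approximation as an integrating factor for $\sqrt{\psi_n}$ along the proposed segment. Only the approximation is ever differentiated.

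#### 4.1.2. Formal proof

For $b\in\mathcal C$, put $b_k=b\circ\oplus_k$ and $B_n(x)=n^{-1/2}\sum_{k\in V_n}R_kb_k(x)$.

**Lemma 4.1.** *Under (T1), the conditional law of $B_n(X)$ given $(X,R_F)$ converges weakly, in probability, to $\mathcal N(0,\|b\|^2)$. Moreover,*
$$\sup_{0\le u\le1}\big|B_n(X+u\Delta)-B_n(X)-u\tau\,\pi(D_0b)\big|\to0\quad\text{in probability}.\tag{4.1}$$

*Proof.* Let $g\in\mathcal C$, and let $\bar g$ be the average of its translates over a cube. The condition on $(V_n)$ and (T1) give
$$\limsup_n\mathbb E\Big|\frac1n\sum_{k\in V_n}g(\oplus_kX)-\pi(g)\Big|\le\pi\big(|\bar g-\pi(g)|\big).$$
By the ergodic theorem, the right side tends to zero as the cube grows. So spatial averages converge in $L^1$. Taking $g=b^2$, the first assertion follows from Lindeberg's theorem, because the weights $b_k(X)$ are bounded.

The derivative of $B_n(X+u\Delta)$ in $u$ is
$$\frac\tau n\sum_{j,k\in V_n}R_jR_k\,D_jb_k(X+u\Delta).$$
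Only $O(n)$ terms are nonzero. By dominated convergence, replacing $X+u\Delta$ by $X$ costs $o(1)$ in $L^1$, uniformly in $u$. After this replacement, the terms with $j\ne k$ contribute a variable with second moment $O(1/n)$. In the diagonal terms, we may replace $R_k^2$ by $1$, by truncation and independence. What remains is $\tau$ times the spatial average of $D_0b$. This proves (4.1). ∎

**Proof of (a).** Integration by parts gives
$$\|\beta^n_k-b_k\|_n^2=\|\beta^n_k\|_n^2+2\pi_n(D_kb_k)+\pi_n(b_k^2).$$
The same identity holds for $\pi$. Hence (T1) and (T2) yield, for each $j$,
$$\limsup_n\|\beta^n_j-b_j\|_n^2\le\|\beta_0-b\|^2,\qquad\limsup_n\frac1n\sum_{k\in V_n}\|\beta^n_k-b_k\|^2_n\le\|\beta_0-b\|^2.\tag{4.2}$$

Put $S_n(x)=n^{-1/2}\sum_{k\in V_n}R_k\beta^n_k(x)$ and $I(u)=\tau\int_0^uB_n(x+v\Delta)\,dv$. Since $\sqrt{\psi_n}\in H^1$, for almost every $(x,R)$ we have
$$e^{-I(1)/2}\sqrt{\psi_n}(x+\Delta)-\sqrt{\psi_n}(x)=\frac\tau2\int_0^1e^{-I(u)/2}\big((S_n-B_n)\sqrt{\psi_n}\big)(x+u\Delta)\,du.$$
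Square this identity and integrate over the set $A_K=\{\sup_u|I(u)|\le K\}$. By Jensen's inequality and the translation invariance of $dx$,
$$\mathbb E\Big[\big(e^{(\Theta_n-I(1))/2}-1\big)^2;A_K\Big]\le\frac{\tau^2e^K}{4n}\sum_{k\in V_n}\|\beta^n_k-b_k\|_n^2.\tag{4.3}$$

By (4.1), uniformly in $u$,
$$I(u)=u\tau B_n(X)+\tfrac12u^2\tau^2\pi(D_0b)+o_{\mathbb P}(1).$$
Also $\pi(D_0b)=-\pi(\beta_0b)$. Thus $\limsup_n\mathbb P(A_K^c)\to0$ as $K\to\infty$, uniformly over $b$ with $\|\beta_0-b\|\le1$.

Let $n\to\infty$, then $b\to\beta_0$ in $\mathcal H$, and then $K\to\infty$. From (4.2) and (4.3) we obtain
$$\lim_{b\to\beta_0}\limsup_n\mathbb E\Big[1\wedge\big|\Theta_n-\tau B_n(X)+\tfrac12\tau^2s^2\big|\Big]=0.$$
Lemma 4.1 now gives the normal limit. For $\Theta$ with that limiting law,
$$\mathbb P(\Theta\ge0)=\mathbb E[e^\Theta;\Theta<0]=c(\tau)/2,\tag{4.4}$$
which gives the acceptance rate.

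**Proof of (b).** Given $K>0$, choose $b\in\mathcal C$ with $\|b\|\le1$ and $\pi(D_0b)=-K$. The variable $T=B_n(X)+B_n(X+\Delta)$ changes sign under the involution in (2.1). Hence $\mathbb Ea_n\le2\mathbb P(T\ge0)$. By Lemma 4.1, $\limsup_n\mathbb Ea_n\le2\Phi(-\tau K/2)$, and $K$ is arbitrary. ∎

#### 4.1.3. Corollary

**Corollary 4.2.** *Under (T1) and (T2), for each fixed $k$,*
$$\mathbb E\Big|\sqrt n\,\mathbb E[a_nR_k\mid X]-\tfrac12\tau c(\tau)\beta^n_k(X)\Big|\to0.$$

*Proof.* Let $e_k$ be the $k$-th unit vector and $y_u=x+\Delta-(1-u)\Delta_ke_k$. The point $y_0$ is independent of the centred variable $R_k$. We may therefore subtract $\psi_n(x)\wedge\psi_n(y_0)$ from $\psi_n(x)\wedge\psi_n(y_1)$ inside the expectation. This gives, for almost every $x$,
$$\psi_n(x)\sqrt n\,\mathbb E[a_nR_k\mid X=x]=\tau\int_0^1\mathbb E\big[R_k^2\,\beta^n_k(y_u)\,\psi_n(y_u)1_{\{\psi_n(y_u)<\psi_n(x)\}}\big]\,du.$$

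Replacing $\beta^n_k(y_u)$ by $b_k(y_u)$ costs at most $\tau\|\beta^n_k-b_k\|_n$ in $L^1(dx)$. Replacing $b_k(y_u)$ by $b_k(x)$ then costs $o(1)$, by dominated convergence.

Next,
$$\int|\psi_n(y_u)-\psi_n(y_1)|\,dx\le|\Delta_k|\,\|\beta^n_k\|_n.$$
So at $x=X$, the ratio $\psi_n(y_u)/\psi_n(X)$ differs from $e^{\Theta_n}$ by $o_{\mathbb P}(1)$. The function $z\mapsto z1_{\{z<1\}}$ is bounded on $[0,\infty)$ and has a single discontinuity. By Theorem 3.2(a) and (4.4), the modified integral is therefore within $o(1)$ of $\frac12\tau c(\tau)b_k\psi_n$ in $L^1(dx)$. Let $b\to\beta_0$ and use (4.2). ∎

### 4.2. Proof of Condition (M1)

#### 4.2.1. Sketch of the proof

As in [13, 17], we test the increment of $f_n$ against a local function and apply the Cauchy–Schwarz inequality. We choose the test function to be antisymmetric, so that (2.1) reduces the calculation to Corollary 4.2.

#### 4.2.2. Formal proof

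For a finite family $\xi=(\xi_k)_{k\in F}$ in $\mathcal C$, put $\operatorname{div}\xi=\sum_k(D_k\xi_k+\beta_k\xi_k)$ and $\|\xi\|^2=\sum_k\|\xi_k\|^2$. By the Riesz theorem, for every $f\in\mathcal H$,
$$\mathcal E(f)=\tfrac12\tau^2c(\tau)\sup_{\|\xi\|\le1}\pi(f\operatorname{div}\xi)^2.\tag{4.5}$$
In particular, $\mathcal E$ is weakly lower semicontinuous. For $g\in\mathcal C$, dominated convergence gives
$$\sqrt n\big(g(X+\Delta)-g(X)\big)-\tau\sum_jR_jD_jg(X)\to0\quad\text{in }L^2.\tag{4.6}$$

**Step 1.** Suppose that $f_n\to f$ weakly and $|f_n|\le K$. Set
$$J=\tfrac12\sum_{k\in F}R_k\big(\xi_k(X)+\xi_k(X+\Delta)\big).$$
By (2.1),
$$\sqrt n\,\mathbb E\big[a_n(f_n(X+\Delta)-f_n(X))J\big]=-2\sqrt n\,\mathbb E[a_nf_n(X)J].$$
By Corollary 4.2, Theorem 3.2(a) and (4.6),
$$2\sqrt n\,\mathbb E[a_nJ\mid X]-\tau c(\tau)\sum_{k\in F}(\beta^n_k\xi_k+D_k\xi_k)(X)\to0\quad\text{in }L^1.$$
By (4.2), $\pi_n(f_n\xi_k\beta^n_k)\to\pi(f\xi_k\beta_k)$. Also $\mathbb E[a_nJ^2]\to c(\tau)\|\xi\|^2$. The Cauchy–Schwarz inequality now yields
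$$\tau^2c(\tau)^2\,\pi(f\operatorname{div}\xi)^2\le2c(\tau)\|\xi\|^2\liminf_n\mathcal E^n(f_n).$$
By (4.5), this is (M1).

**Step 2.** In general, let $f^K_n=(f_n\wedge K)\vee(-K)$. Pass to a subsequence along which $\mathcal E^n(f_n)$ tends to its lower limit and $f^K_n$ converges weakly to some $f^K$ for every integer $K$. Truncation decreases $\mathcal E^n$, so Step 1 gives $\mathcal E(f^K)\le\liminf_n\mathcal E^n(f_n)$.

The functions $f^K$ are bounded in $\mathcal H$, and for $g\in\mathcal C$,
$$|\pi((f-f^K)g)|\le K^{-1}\|g\|_\infty\sup_n\|f_n\|_n^2.$$
Thus $f^K\to f$ weakly in $\mathcal H$, and lower semicontinuity finishes the proof. ∎

### 4.3. Proof of Condition (M2)

#### 4.3.1. Sketch of the proof

The main task is to show that $\mathcal S_0=\mathcal S$. We project a function orthogonal to $\mathcal S_0$ onto finitely many coordinates, as in the criteria of [7], and bound the projection by boundary terms. For $d\le2$, the estimate parallels the argument of Holley and Stroock [9]. To reach the exponent $d$, we average over a randomly growing set. Lacker, Yeung and Zhou [11] used a growth process in a similar way to analyse a hierarchy of entropy inequalities.

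#### 4.3.2. Formal proof

**Step 1: Condition (M2) on $\mathcal S_0$.** By (4.6) and Theorem 3.2(a), $\mathcal E^n(g)\to\mathcal E(g)$ for $g\in\mathcal C$. If $g_j\in\mathcal C$ tends to $f$ in $\mathcal S_0$, take $f_n=g_{j(n)}$ with $j(n)\to\infty$ slowly enough. This completes Theorem 3.6(a).

For $f\notin\mathcal S$, any strongly convergent sequence satisfies (M2), by (M1). It remains to prove $\mathcal S_0=\mathcal S$ under (F).

**Step 2: projections.** Let $u\in\mathcal S$ be bounded and let $\Lambda$ be finite. We claim that $u_\Lambda=\pi(u\mid\mathcal F_\Lambda)$ belongs to $\mathcal S_0$, with
$$D_ku_\Lambda=1_{\{k\in\Lambda\}}\big[\pi(D_ku\mid\mathcal F_\Lambda)+\operatorname{Cov}(u,\beta_k\mid\mathcal F_\Lambda)\big].\tag{4.7}$$

Let $X\sim\pi$, and let $Y_t$ be $X_\Lambda$ plus independent centred Gaussian noise with covariance $tI$ and density $\gamma_t$. For any $w\in\mathcal H$,
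$$\mathbb E[w(X)\mid Y_t]\to\pi(w\mid\mathcal F_\Lambda)(X)\quad\text{in }L^2\text{ as }t\to0.$$
This follows by approximating the right side with bounded Lipschitz functions of $X_\Lambda$.

The function $v_t(y)=\pi(u\,\gamma_t(y-x_\Lambda))/\pi(\gamma_t(y-x_\Lambda))$ is smooth and bounded, and $v_t(Y_t)=\mathbb E[u\mid Y_t]$. Integration by parts gives
$$D_kv_t(Y_t)=\mathbb E[D_ku+\beta_ku\mid Y_t]-v_t(Y_t)\,\mathbb E[\beta_k\mid Y_t].$$
Now $v_t*\gamma_t\in\mathcal C$. Its value and derivatives at $X_\Lambda$ are the conditional expectations of $v_t(Y_t)$ and $D_kv_t(Y_t)$ given $X$. They converge in $L^2$ to $u_\Lambda$ and to the right side of (4.7). This proves the claim.

**Step 3: a boundary estimate.** Let $g$ be bounded and measurable. Let $u$ be the difference of the $1$-resolvents of $(\mathcal E,\mathcal S)$ and $(\mathcal E,\mathcal S_0)$ applied to $g$. Then $u\in\mathcal S$ is bounded, and
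$$\pi(uv)+\mathcal E(u,v)=0\qquad\text{for all }v\in\mathcal S_0.$$
It suffices to show that $u=0$, since the resolvents, and hence the forms, then agree.

Put $A(\Lambda)=\|u_\Lambda\|^2$. Take $v=u_\Lambda$ and use (4.7). The first term in (4.7) contributes a nonnegative amount, so
$$A(\Lambda)\le C\sum_{k\in\Lambda}\|D_ku\|\,\|\operatorname{Cov}(u,\beta_k\mid\mathcal F_\Lambda)\|.$$
Write $\Lambda^k=\Lambda\cup(k+\mathcal V)$ and $\partial\Lambda=\{k\in\Lambda:\Lambda^k\ne\Lambda\}$. By (F), for $k\in\Lambda$,
$$\operatorname{Cov}(u,\beta_k\mid\mathcal F_\Lambda)=\pi\big((u_{\Lambda^k}-u_\Lambda)\,\beta^{\rm int}\circ\oplus_k\,\big|\,\mathcal F_\Lambda\big).$$

Let $p=\max(2,d)$ and $\vartheta=1/2-1/p$. The difference $u_{\Lambda^k}-u_\Lambda$ is bounded by $2\|u\|_\infty$, and its squared $L^2$ norm is $A(\Lambda^k)-A(\Lambda)$. Its $L^{1/\vartheta}$ norm is therefore at most $C(A(\Lambda^k)-A(\Lambda))^\vartheta$. Hölder's inequality gives
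$$A(\Lambda)\le C\sum_{k\in\partial\Lambda}\|D_ku\|\,\big(A(\Lambda^k)-A(\Lambda)\big)^\vartheta,\tag{4.8}$$
where the last factor is read as $1$ when $\vartheta=0$.

**Step 4: random growth.** Start from $\Lambda(0)=[-L,L]^d$. Let each $k\in\partial\Lambda(t)$ fire at rate one, replacing $\Lambda(t)$ by $\Lambda(t)^k$. The size of $\Lambda(t)$ is dominated by a branching process, so there is no explosion.

By Gronwall's inequality, $\mathbb E\sum_{k\in\Lambda(t)}e^{|k|}\le e^{C(L+t)}$. Hence $\mathbb P(k\in\Lambda(L))\le e^{2CL-|k|}$, and so $\mathbb E|\Lambda(L)|\le C'L^d$.

Write $\langle\,\cdot\,\rangle=\mathbb E\int_0^L\sum_{k\in\partial\Lambda(t)}(\,\cdot\,)\,dt$. Each site fires at most once, and only sites with $|k|_\infty>L-r$ can fire. Therefore
$$\langle1\rangle\le C'L^d,\qquad\langle\|D_ku\|^2\rangle\le\sum_{|k|_\infty>L-r}\|D_ku\|^2.$$
By Dynkin's formula,
$$\big\langle A(\Lambda(t)^k)-A(\Lambda(t))\big\rangle=\mathbb EA(\Lambda(L))-A(\Lambda(0))\le\|u\|^2.$$

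Integrate (4.8) along the process. Since $A$ is increasing and $\frac12+\vartheta+\frac1p=1$, Hölder's inequality yields
$$L\,A([-L,L]^d)\le C\,L^{d/p}\Big(\sum_{|k|_\infty>L-r}\|D_ku\|^2\Big)^{1/2}.$$
As $p\ge d$, we obtain $\|u\|^2=\lim_LA([-L,L]^d)=0$. This completes the proof of Theorem 3.6. ∎

### 4.4. Proof of Corollary 3.7

Multiplication by an element of $\mathcal C$ preserves strong convergence. Iterating the convergence of the semigroups thus gives convergence of the finite-dimensional distributions of the chain run with a Poisson clock of rate $n$.

For tightness we use the forward–backward decomposition of Lyons and Zheng [12]. Fix $k$. Put $d_j=X^n_k(j+1)-X^n_k(j)$ and $m_j=\mathbb E[d_j\mid X^n(j)]$, so that $|m_j|\le\tau/\sqrt n$. Then
$$2\big(X^n_k(l)-X^n_k(0)\big)=\sum_{j<l}(d_j-m_j)-\sum_{j<l}(-d_j-m_{j+1})+m_0-m_l.$$
The first sum is a martingale. By reversibility, the terms of the second are martingale differences in reversed time.

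In both sums, the conditional variances are at most $\tau^2/n$. The largest of the first $nT$ increments tends to zero in probability, because $\mathbb ER_0^2<\infty$. By Aldous's criterion, both rescaled martingales are tight on $[0,T]$ and have continuous limits.

The same is then true of each coordinate, and hence of the whole process in the product topology. In particular, removing the Poisson clock does not change the limit.

Finally, integration by parts shows that the generator of $\mathcal E$ acts on $\mathcal C$ as $\frac12\tau^2c(\tau)\sum_k(D_k^2+\beta_kD_k)$. The limit solves the corresponding martingale problem, and so it is a weak solution of the stated equation. ∎

### 4.5. Proof of Theorem 3.8

#### 4.5.1. Sketch of the proof

We place three-state switches on a hierarchy of cubes. A switch can pass between $0$ and a sign $\sigma$ only when a particle of sign $\sigma$ reaches it along a cable from its parent. This is a continuous version of facilitated dynamics [8].

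Local moves then conserve a sign, which gives the function $f$. A cylinder function ignores all high switches, and changing an ignored switch lets us reverse that sign. We show that this forces every cylinder approximation of $f$ to have energy bounded away from zero.

On a cable of length about $L$, the score is of order about $L$, but only next to a particle. Such cables occur once per volume $L^d$, which explains the condition $p<d$.

#### 4.5.2. Construction of the target

Choose an integer $N\ge3$ so large that $\varepsilon=1/(N-1)$ satisfies $p(1+3\varepsilon)<d$. For $m\ge m_0$, with $m_0$ large, put
$$L_m=2^{m^2},\qquad\theta_m=L_m^{-\varepsilon},\qquad M_m=\lceil L_m^{1+2\varepsilon}\rceil,\qquad\delta_m=L_m^{-\varepsilon/2}.$$
Note that $\theta_m^N=L_m^{-1-\varepsilon}$ and $L_{m+1}=L_m^{1+o(1)}$. The constants $c,C$ below do not depend on $m$ or $n$.

**Cubes and cables.** Let $\omega$ be uniform on $\mathbb Z_2^d$, where $\mathbb Z_2$ denotes the $2$-adic integers. An *$m$-cube* is a lattice cube of side $L_m$ whose lowest corner $k$ satisfies $k+\omega\in L_m\mathbb Z_2^d$. Its *centre* is $k+(L_m/2,\dots,L_m/2)$. Its *children* are the $(m-1)$-cubes that it contains.

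For an $m$-cube $Q$ with $m>m_0$, the *cable* $B_Q$ is the following comb. For each $i\le d$, take the segments that cross $Q$ in direction $i$, with coordinates $j<i$ equal to centre coordinates of children, and coordinates $j>i$ equal to those of the centre of $Q$.

Their union is a tree of bounded degree with $L_m^{1+o(1)}$ sites. It joins the centre of $Q$ to the centre of each child by at most $dL_m$ edges.

At each site $k$ of $B_Q$, at least $d-1$ coordinates of $k+\omega$ have $2$-adic valuation $m^2-1$ or $(m-1)^2-1$. Since $d\ge3$, cables whose levels differ by more than one are disjoint. Each site thus lies on at most two cables.

**Spins.** Every cube carries a *switch* at its centre, and every cable carries a *cable spin* at each of its sites. All these spins take values in $\mathbb T=(\mathbb R/\mathbb Z)^N$. There are at most three per site.

The *family* of an $m$-cube $Q$ consists of the spins of $B_Q$ and the switches of the children of $Q$. Its members have *level* $m$ and parameter $\theta=\theta_m$.

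Fix $o_+,o_-\in\mathbb T$ at distance $1/2$. For $\sigma=\pm$, put
$$r_\sigma(y)=\begin{cases}|y-o_\sigma|/\theta&\text{for a cable spin},\\(|y-o_\sigma|-1/5)_+/\theta&\text{for a switch}.\end{cases}$$
A spin has *colour* $\sigma$ if $r_\sigma<5$, and colour $0$ if $r_+,r_-\ge5$. Its *chambers* are
$$O_\sigma=\{r_\sigma<1\},\qquad O_0=\{r_+>8,\ r_->8\}.$$
A cable spin is *at rest* if it lies in $O_0$. A switch is at rest if it lies in any chamber. The complementary sets have measure at most $C\theta^N$ and $C\theta$, respectively. So the set on which a whole family is at rest has Haar measure at least $e^{-\delta_m}$.

**Interactions.** The *helpers* of a cable spin are its neighbours in the cable. The spin of $B_Q$ at the centre of $Q$ also has the switch of $Q$ as a helper. The switch of a child of $Q$ has one helper, the spin of $B_Q$ at the same site.

Take smooth functions $\alpha,\chi$ with values in $[0,1]$ such that $\alpha=1$ on $[0,2]$, $\alpha=0$ on $[3,\infty)$, $\chi=1$ on $[4,6]$, and $\chi=0$ outside $(3,7)$. Write $\alpha_\sigma=\alpha\circ r_\sigma$ and $\chi_\sigma=\chi\circ r_\sigma$. The *gate* of a spin $i$ is
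$$G_i=1-\sum_{\sigma=\pm}\chi_\sigma(y_i)\prod_{j\text{ helper of }i}\big(1-\alpha_\sigma(y_j)\big)\in[0,1].$$
For an edge $e=\{i,j\}$ of a cable, put
$$K_e=\sum_{\sigma=\pm}\big[\alpha_\sigma(y_i)^pF_\sigma(y_j)+F_\sigma(y_i)\alpha_\sigma(y_j)^p\big],\qquad F_\sigma(y)=\theta\,(\theta+|y-o_\sigma|)^{1-N}.$$
Note that $\int F_\sigma\le C\theta$ and $F_\sigma\le\theta^{2-N}$.

Given the value $t$ of the switch of $Q$, let the family of $Q$ have density $\Psi_Q/Z_Q(t)$, where $Z_Q(t)$ is the normalizing constant and
$$\Psi_Q=\prod_{i\text{ in the family}}G_i^p\ \prod_{e\text{ edge of }B_Q}(1+K_e).$$

**Lemma 4.3.** *Uniformly in $t$, we have $|\log Z_Q(t)|\le\delta_m$ and*
$$\sum_A\mathbb E\big[|\nabla\log A|^p\,\big|\,t\big]\le L_m^{p\varepsilon+o(1)}.$$
*Here $A$ runs over the factors $G_i^p$, $1+K_e$ and $1/Z_Q$, and the gradient is taken in all spins, including $t$.*

*Proof.* When the family is at rest, $\Psi_Q=1$. Hence $Z_Q\ge e^{-\delta_m}$.

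For cable spins, let $U=\mathbb T\setminus O_0$. Define $\bar K_e\ge K_e$ by replacing $\alpha_\sigma^p$ with $1_U$. Then
$$|U|\le C\theta^N,\qquad\iint\bar K_e\le C\theta^{N+1},\qquad\sup_y\int\bar K_e(y,y')\,dy'\le C\theta.$$
We claim that
$$\int\prod_{i\in B_Q}\big(1+1_U(y_i)\big)\prod_e(1+\bar K_e)\,dy\le\exp(C|B_Q|\theta^N)\le e^{\delta_m}.\tag{4.9}$$
Expand both products. Each term factorizes over disjoint subtrees of $B_Q$. Integrating leaves one at a time shows that a subtree with $j\ge0$ edges has total weight at most $C\theta^N(C\theta)^j$. At most $C^j$ such subtrees contain a given site. Summing over them gives (4.9), and hence $Z_Q\le e^{\delta_m}$.

For a gate, $|\nabla\log G_i^p|^pG_i^p=p^p|\nabla G_i|^p\le C\theta_{m+1}^{-p}$. If $i$ is a cable spin, this vanishes unless $y_i\in U$. For an edge $e=\{i,j\}$, the bound $|\nabla F_\sigma|\le CF_\sigma/\theta$ gives
$$|\nabla\log(1+K_e)|^p(1+K_e)\le C\theta^{-p}\bar K_e\le C\theta^{-p}(1+\bar K_e)\big(1_U(y_i)+1_U(y_j)\big).$$
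Now use $\sum_i1_U(y_i)\le\prod_i(1+1_U(y_i))$, the estimate (4.9), and the fact that the family has $L_m^{o(1)}$ switches. Finally, $t$ enters only one gate, so Jensen's inequality bounds the term for $Z_Q$ by the term for that gate. ∎

**The infinite system.** By Lemma 4.3, a family can be sampled so that, with probability $e^{-2\delta_m}$, it is uniform on its rest set and does not depend on $t$. Use independent randomness for each cube. Almost surely, every cube has an ancestor at which this event occurs. Sampling downwards from such ancestors defines all the spins.

The result is a translation-equivariant function of $\omega$ and an i.i.d. field. It is ergodic, because the product of an ergodic action and a mixing action is ergodic.

**Real coordinates.** For $0\le\eta\le1/2$, put
$$\phi_\eta=1_{[0,1]}*\tfrac{p+1}2(1-\eta-|\cdot|)_+^p,\qquad\phi=\phi_0.$$
This function is supported in $[-1,2]$ and has mass $(1-\eta)^{p+1}$. By Hölder's inequality, $|\phi_\eta'|^p\phi_\eta^{1-p}\le C$.

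If $x$ has density proportional to $\phi_\eta$ and $M$ is a positive integer, then $y=Mx\bmod1$ is uniform. Given $y$, the point $(y+j)/M$ has probability $\phi_\eta((y+j)/M)/(M(1-\eta)^{p+1})$. It follows that, uniformly in $M$, $y$ and $\eta$,
$$\mathbb E\big[(\phi_\eta'/\phi_\eta)(x)\mid y\big]=0,\qquad\mathbb E\big[|(\phi_\eta'/\phi_\eta)(x)|^p\mid y\big]\le C.\tag{4.10}$$

Give each site $q=3N$ real coordinates, independent given the spins. Each component $y$ of a level-$m$ spin is represented by a coordinate drawn from $\phi$ conditioned on $M_mx=y\bmod1$. Unused coordinates are drawn from $\phi$.

Place coordinate $j\in\{0,\dots,q-1\}$ of site $k$ at $(qk_1+j+j_0,k_2,\dots,k_d)$, where $j_0$ is an independent uniform element of $\{0,\dots,q-1\}$. Add to this coordinate ten times an integer code for its *label*, which consists of $j$ and the $d$ valuations of $k+\omega$.

Let $\pi$ be the resulting law on $\mathbb R^V$. It is translation invariant and ergodic. From now on we include $j_0$ in $\omega$, and write $\pi^\omega$ for the conditional law.

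The labels can be read from the coordinates, and each component of a label depends on only one lattice coordinate. This is a nearest-neighbour hard constraint. Under it, the labels outside any finite set determine those inside, and they also determine $\omega$.

Given $\omega$, conditional densities are products of the factors $\phi$, $G_i^p$, $1+K_e$ and $1/Z_Q$. These have bounded range, and nearby labels determine which factors are present. Thus $\pi$ is a finite-range Gibbs measure.

Its single-site conditional densities are Lipschitz with compact support, and each coordinate enters boundedly many factors. The centres of the $m$-cubes have density $L_m^{-d}$. Lemma 4.3 and (4.10) therefore give
$$\pi(|\beta_0|^p)\le C+C\sum_mL_m^{-d}M_{m+1}^pL_m^{p\varepsilon+o(1)}=C+C\sum_mL_m^{p(1+3\varepsilon)-d+o(1)}<\infty.$$

#### 4.5.3. Proof of part (a)

Let $Q_m$ be the $m$-cube containing the origin, with switch $t_m$ and cable $B_m$. These cubes exhaust the lattice almost surely. Call the switches $t_m$ and the spins of the cables $B_m$ *ancestral*.

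Let $f$ be the indicator that there are signs $(\sigma_m)_{m\ge m_0}$ with $\sigma_{m_0}=+$ such that, for every $m$:

- the switch $t_m$ and all spins of $B_m$ have colour $0$ or $\sigma_m$;
- if $t_m$ has colour $0$, then $\sigma_m=\sigma_{m+1}$.

A *small move* displaces finitely many spins, each by at most its parameter $\theta$.

**Lemma 4.4.** *If all ancestral gates are positive, a small move does not change $f$.*

*Proof.* Suppose an ancestral spin changes colour between $0$ and $\sigma$. Before the move, its value of $r_\sigma$ lies in $[4,6]$. Since its gate is positive, some helper has $r_\sigma<3$. That helper has colour $\sigma$ both before and after the move.

We can thus make the colour changes one at a time, each with a helper of the relevant colour. Such a change, in either direction, preserves a valid sequence $(\sigma_m)$. For a spin of $B_m$, the helper forces $\sigma=\sigma_m$. For $t_m$, the helper lies in $B_{m+1}$ and forces $\sigma=\sigma_{m+1}$. In that case $\sigma_m=\sigma$, whether $t_m$ has colour $0$ or $\sigma$. ∎

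Let $V_n=[-\ell,\ell]^d$ and $\eta=n^{-1/2}\log n$. Let $I_n$ be the set of real coordinates in $V_n$ that represent ancestral spins.

By the Borel–Cantelli lemma, almost surely for all large $m$, every centre coordinate of an $m$-cube has absolute value at least $L_m/m^2$. So the levels represented in $I_n$ satisfy $L_m\le\ell^{1+o(1)}$, and $|I_n|\le\ell^{1+o(1)}$. Since $1+3\varepsilon<d/2$, almost surely $\eta|I_n|\to0$ and, for large $n$,
$$\sqrt N\,\eta M_m\le\theta_m\quad\text{for every level }m\text{ represented in }I_n.\tag{4.11}$$

Let $f_n$ be $f$ times the indicator of (4.11). Then $f_n\to f$ in $L^2(\pi)$. Accepted moves do not change $\omega$. By Lemma 4.4,
$$\mathcal E^n(f_n)\le n\,\mathbb P(|\Delta|_\infty>\eta)\to0.$$
This proves (a). Condition (M1) then shows that $f\in\mathcal S$ and $\mathcal E(f)=0$. ∎

#### 4.5.4. Proof of part (b)

Let $\lambda$ be product Haar measure on the ancestral spins. Let $\Psi^*$ be the product of their factors $G_i^p$ and $1+K_e$. Define $\Psi^\circ\le\Psi^*$ by replacing each factor with its infimum over small moves. Since $\sum_m\delta_m<\infty$, all but finitely many factors equal one $\lambda$-almost surely. Moreover, with positive $\lambda$-probability all ancestral spins are at rest, and then $\Psi^\circ=1$.

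For a $C^1$ function $v$ of finitely many ancestral spins, put
$$\mathcal D(v)=\sum_iM_{m(i)}^2\int|\nabla_iv|^2\,\Psi^\circ d\lambda,$$
where $m(i)$ is the level of spin $i$.

**Lemma 4.5.** *No sequence of such functions satisfies $\mathcal D(v_n)+\int(v_n-f)^2\Psi^\circ d\lambda\to0$.*

*Proof.* **Moving one spin.** The set $\Omega_\sigma=\{r_{-\sigma}>8\}$ is a torus with a ball of radius less than $1/4$ removed. It satisfies the $L^1$ Poincaré inequality with a constant independent of that radius. Write $w_O$ for the mean of $w$ over $O$. For a switch, we obtain
$$|w_{O_\sigma}-w_{O_0}|^2\le C\int_{\Omega_\sigma}|\nabla w|^2.\tag{4.12}$$

For a cable spin, let $O$ be the ball of radius $1/5$ about $o_\sigma$. Average the potential estimate $|w(z)-w_O|\le C\int_O|\nabla w(y)|\,|y-z|^{1-N}dy$ over $z\in O_\sigma$. Compare $w_O$ with $w_{O_0}$ by the Poincaré inequality. This gives
$$|w_{O_\sigma}-w_{O_0}|^2\le C\Big(\theta^{-1}\int_{\Omega_\sigma}|\nabla w|F_\sigma\Big)^2\le C\theta^{-1}\int_{\Omega_\sigma}|\nabla w|^2F_\sigma.\tag{4.13}$$

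**Moving one switch.** For an assignment $S$ of chambers to the ancestral spins, let $\bar v(S)$ be the mean of $v$ over the product of those chambers. Choose $S$ at random: cable spins receive $O_0$, and switches receive independent chambers with probabilities proportional to volume. These probabilities are bounded below. The induced law of the spins is $\lambda$ conditioned on rest, and so it is at most $C\lambda$.

Condition on $t_{m+1}$ having chamber $O_\sigma$ and $t_m$ having chamber $O_0$. Let $i_0,\dots,i_J$ be the path in $B_{m+1}$ from the centre of $Q_{m+1}$ to the centre of $Q_m$. Change the assignment as follows.

1. Move $i_0$ to $O_\sigma$.
2. For $j=1,\dots,J$, move $i_j$ to $O_\sigma$ and then move $i_{j-1}$ to $O_0$.
3. Move $t_m$ to $O_\sigma$.
4. Undo the moves of the cable spins in reverse order.

There are $O(L_{m+1})$ steps, and each spin moves at most four times. All moving spins have level $m+1$, so below $\theta=\theta_{m+1}$.

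At each step, the moving spin $i$ has a helper in $O_\sigma$, and all remaining spins are at rest. For $y_i\in\Omega_\sigma$, all gate factors in $\Psi^\circ$ then equal one, so $\Psi^\circ\ge1$. If both $i$ and its helper are cable spins, their edge also gives $\Psi^\circ\ge cF_\sigma(y_i)$.

A cable helper that is uniform on $O_\sigma$ has density at most $C\theta^{-N}$. If the helper is the switch, its density is bounded, and we use $F_\sigma\le\theta^{2-N}$. In every case, (4.12) or (4.13) bounds the mean squared change of $\bar v$ in that step by
$$C\theta^{-N-1}\int|\nabla_iv|^2\Psi^\circ d\lambda.$$
By the Cauchy–Schwarz inequality, the mean squared change over all steps is at most
$$CL_{m+1}\theta^{-N-1}M_{m+1}^{-2}\,\mathcal D(v)\le CL_{m+1}^{-2\varepsilon}\,\mathcal D(v).\tag{4.14}$$

**Recursion.** Let $S^{m,a}$ be $S$ with the chamber of $t_m$ set to $O_a$. Put
$$W_m=\max_{a,a'}\|\bar v(S^{m,a})-\bar v(S^{m,a'})\|_{L^2}.$$
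To move $t_m$ between $O_0$ and $O_\sigma$, first set $t_{m+1}$ to $O_\sigma$, then use (4.14), and then restore $t_{m+1}$. Since chamber probabilities are bounded below,
$$W_m\le CW_{m+1}+CL_{m+1}^{-\varepsilon}\,\mathcal D(v)^{1/2}.$$
We have $W_m=0$ for large $m$, because $v$ depends on finitely many spins. As $\sum_mC^mL_m^{-\varepsilon}<\infty$, it follows that $W_{m_0}\le C'\mathcal D(v)^{1/2}$, with $C'$ independent of $v$.

At rest, $f=1$ if $t_{m_0}\in O_+$ and $f=0$ if $t_{m_0}\in O_-$. A sequence as in the statement would therefore have both $\liminf W_{m_0}\ge1$ and $W_{m_0}\to0$. ∎

Suppose now that (b) fails. Along a subsequence, there are functions $f_n$ of $x_{V_n}$ with $f_n\to f$ in $L^2(\pi)$ and $\mathcal E^n(f_n)\to0$. We may assume $0\le f_n\le1$. In three steps we turn them into a sequence that contradicts Lemma 4.5.

For a finite measure $\mu$, put $\mu_z=\mu(\cdot+z)$ and
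$$\mathcal Q_n(\mu;g)=\frac n2\,\mathbb E\int\big(g(x+\Delta)-g(x)\big)^2\,(\mu\wedge\mu_\Delta)(dx).$$
Then $\mathcal E^n=\mathcal Q_n(\pi_n;\cdot)$, and $\mathcal Q_n$ is increasing in $\mu$. The minimum of two integrals is at least the integral of the minimum. Hence $\mathcal E^n(f_n)$ is at least the average of $\mathcal Q_n(\pi^\omega;f_n)$ over $\omega$. Along a further subsequence, for almost every $\omega$,
$$\mathcal Q_n(\pi^\omega;f_n)\to0,\qquad f_n\to f\ \text{ in }L^2(\pi^\omega).$$

**Step 1: removing the other coordinates.** Let $\Gamma$ be the event that all non-ancestral switches in the families of the $Q_m$ are at rest. Given $\omega$, subtract the labels from the coordinates. Let $\rho=\Psi^*\bigotimes_i\phi(x_i)\,dx_i$ on the ancestral coordinates. Let $\mu$ be the law of the other coordinates when those non-ancestral switches are independent and uniform on their rest sets, and their descendants are sampled as before.

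Since $\sum_m\delta_m<\infty$, all but finitely many families of the $Q_m$ are at rest, both under $\pi^\omega$ and under Haar measure. Their joint law thus has density $\prod_m\Psi_{Q_m}/Z_{Q_m}$ with respect to product Haar measure. On $\Gamma$, this density is comparable to $\Psi^*$ by Lemma 4.3. Hence
$$c\,\rho\otimes\mu\le1_\Gamma\,\pi^\omega\le C\,\rho\otimes\mu.\tag{4.15}$$
In particular, $\rho$ is finite and $\pi^\omega(\Gamma)\ge c$.

Apply Theorem 3.2(a) with random boundary conditions. Approximating $1_\Gamma$ by elements of $\mathcal C$ and using (2.1), we get
$$\mathbb E\big[a_n1_\Gamma(X)1_\Gamma(X+\Delta)\mid\omega\big]\to c(\tau)\,\pi^\omega(\Gamma)\quad\text{in }L^1.$$
By (4.15), the left side is at most a constant times the mass of the averaged measure $\mathbb E(\mu\wedge\mu_\Delta)$. Along a further subsequence, that mass is therefore eventually bounded below for almost every $\omega$. Fix an $\omega$ with all the almost sure properties above.

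Let $\tilde\mu_n\le C\mu$ be the normalization of $\mathbb E(\mu\wedge\mu_\Delta)$, and put $g_n(x)=\int f_n(x,z)\,\tilde\mu_n(dz)$. By the symmetry of $\Delta$, both $z$ and $z+\Delta$ have law $\tilde\mu_n$ under the normalized joint measure. The minimum of two product measures dominates the product of the minima. So (4.15) and Jensen's inequality give
$$\mathcal Q_n(\rho;g_n)\to0,\qquad g_n\to f\ \text{ in }L^2(\rho).$$
The function $g_n$ depends only on the coordinates in $I_n$.

**Step 2: smoothing.** Obtain $\rho_n$ from $\rho$ by replacing $\Psi^*$ with $\Psi^\circ$, and $\phi$ with $\phi_\eta$ on $I_n$. By (4.11), $\rho_n\le\rho_z$ whenever $z$ is supported on $I_n$ and $|z|_\infty\le\eta$.

Let $Z,Z'$ be independent centred Gaussian vectors on $I_n$ with covariance $tI$, where $t=\tau^2/(2n)$. Put $u_n(x)=\mathbb Eg_n(x+Z)$. Then $\nabla u_n(x)=t^{-1}\mathbb E[Zg_n(x+Z)]$, and Bessel's inequality gives
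$$|\nabla u_n(x)|^2\le\frac1{2t}\,\mathbb E\big(g_n(x+Z)-g_n(x+Z')\big)^2.$$
Outside an event of probability $o(1/n)$, we have $|Z|_\infty,|Z'|_\infty\le\eta$. In that case $\rho_n\le\rho_Z\wedge\rho_{Z'}$, and Lemma 4.4 gives $f(x+Z)=f(x)$ for $\rho_n$-almost every $x$. Since $Z'-Z$ has the law of $\Delta$ on $I_n$,
$$\int\big(|\nabla u_n|^2+(u_n-f)^2\big)\,d\rho_n\le2\tau^{-2}\mathcal Q_n(\rho;g_n)+\int(g_n-f)^2d\rho+o(1)\to0.\tag{4.16}$$

**Step 3: returning to the spins.** Let $v_n(y)=\mathbb E[u_n\mid y]$, where the coordinates in $I_n$ are independent with density proportional to $\phi_\eta$. This is a $C^1$ function of finitely many spins. If the coordinate $x_i$ represents the component $y_i$ with multiplier $M$, then
$$M\,\partial_{y_i}v_n=\mathbb E[D_iu_n\mid y]+\mathbb E\big[u_n\,(\phi_\eta'/\phi_\eta)(x_i)\mid y\big].$$
Given $y$, the variables $(\phi_\eta'/\phi_\eta)(x_i)$ are independent. By (4.10), they are centred with bounded variances. Bessel's inequality therefore gives
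$$\mathcal D(v_n)\le C\int\Big(\mathbb E\big[|\nabla u_n|^2\mid y\big]+\operatorname{Var}(u_n\mid y)\Big)\Psi^\circ d\lambda.$$

The normalizing factor $(1-\eta)^{(p+1)|I_n|}$ tends to one, and $f$ and $\Psi^\circ$ depend only on $y$. So (4.16) implies
$$\mathcal D(v_n)+\int(v_n-f)^2\Psi^\circ d\lambda\to0.$$
This contradicts Lemma 4.5 and proves (b). By Theorem 3.6(a), it also follows that $f\notin\mathcal S_0$.

Finally, a Mosco limit of the alternating sequence would vanish at $f$, by (a) and (M1). Condition (M2) would then contradict (b). ∎

## 5. Discussion and conclusion

For translation-invariant ergodic targets, the acceptance rate and the Dirichlet forms have different thresholds. Steps of size $\tau/\sqrt n$ have a positive limiting acceptance rate exactly when the Fisher information is finite. Mosco convergence also depends on whether influence can arrive from infinity. For finite-range Gibbs measures on $\mathbb Z^d$, a $p$-th moment of the score guarantees convergence to the Langevin form if and only if $p\ge\max(2,d)$.

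The measure in Theorem 3.8 has hard constraints, and its range grows as $p$ approaches $d$. We have not determined whether a smaller moment suffices for scalar nearest-neighbour models. For interactions of infinite range, Theorem 3.6(a) shows that the equality $\mathcal S_0=\mathcal S$ is enough for Mosco convergence. Targets without translation invariance, such as those of [16], are outside the scope of our results.
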